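\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the generalized Huygens' principle for the 3D bipolar compressible Navier-Stokes-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Wu and Wang proved that small localized solutions of the 3D bipolar Navier-Stokes-Poisson system with unequal viscosities are bounded pointwise by a diffusion wave plus a Huygens' wave. We give a short, self-contained proof. The electric field is treated as one more unknown and is allowed to carry a Huygens' wave, so no refined estimate of the charge density is needed. A plane-wave decomposition reduces the low frequency part of Green's function to one scalar integral, and a single convolution inequality handles the nonlinear wave interactions. The proof also removes the hypothesis that the two fluids have the same sound speed.

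\medskip
\noindent{\bf Key Words:} Green's function; bipolar Navier-Stokes-Poisson; pointwise estimates; plane waves.

\noindent{\bf MSC2020:} 35B40; 35E05; 35Q35.

\section{Introduction}

Ions of charge $Z>0$ and electrons of charge $-1$, regarded as two viscous fluids in $\R^3$ coupled by their electric field, obey the bipolar Navier-Stokes-Poisson (BNSP) system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\rho_t+\dv m=0,\qquad n_t+\dv\omega=0,\\[1mm]
m_t+\dv\frac{m\otimes m}{\rho}+\nabla P_1(\rho)=(\mu_1\Delta+\mu_2\nabla\dv)\frac m\rho+Z\rho\nabla\phi,\\[1mm]
\omega_t+\dv\frac{\omega\otimes\omega}{n}+\nabla P_2(n)=(\bar\mu_1\Delta+\bar\mu_2\nabla\dv)\frac\omega n-n\nabla\phi,\\[1mm]
\Delta\phi=4\pi(Z\rho-n),\qquad \phi\to0\ \text{ as }|x|\to\infty.
\end{array}\right.
\end{equation}
Here $(\rho,m)$ and $(n,\omega)$ are the density and momentum of the ions and of the electrons. The pressures are smooth, with $P_1',P_2'>0$, and the viscous operators are elliptic:
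\begin{equation}\label{visc}
\mu_1>0,\quad \mu_1+\mu_2>0,\quad \bar\mu_1>0,\quad \bar\mu_1+\bar\mu_2>0.
\end{equation}
We study the Cauchy problem with data $(\rho_0,m_0,n_0,\omega_0)$ close to the state $(\bar\rho/Z,0,\bar\rho,0)$, where $\bar\rho>0$. The sound speed $c>0$ of the mixture is given by
\begin{equation}\label{speed}
c^2=\frac{P_1'(\bar\rho/Z)+ZP_2'(\bar\rho)}{1+Z}.
\end{equation}

For the compressible Navier-Stokes equations, small global solutions were constructed by Matsumura and Nishida \cite{MN}. Their pointwise study starts from the one-dimensional theory of Liu and Zeng \cite{LZ} and the linear estimates of Hoff and Zumbrun \cite{HZ}. Liu and Wang \cite{LW}, and later Liu and Noh \cite{LN}, bounded the solution by a diffusion wave centered at the origin plus a Huygens' wave centered on the sound cone. Such a bound is called the generalized Huygens' principle. See Lin, Wang and Wu \cite{LWW} for a detailed analysis of the interactions of these waves, and Wu and Zhang \cite{WZ} for a recent result on a non-conservative two-fluid model.

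For BNSP with unequal viscosities, global existence and $L^2$ decay are due to Wu, Zhang and Zhang \cite{WZZ} and Chen, Wu and Zhang \cite{CWZ}. Wu and Wang established the generalized Huygens' principle, first for equal viscosities \cite{WW17} and then for unequal viscosities and equal sound speeds \cite{WW24}. We know of no other proof of the latter result.

In \cite{WW24}, the field $\nabla\phi$ is recovered from $Z\rho-n$ by the operator $\nabla\Delta^{-1}$, which acts badly on a Huygens' wave. The central task there is therefore to show that $Z\rho-n$ contains no such wave. This takes high order expansions of the spectral projections, cancellations that require equal sound speeds, and six types of convolution estimates. We avoid this task, and shorten the rest of the argument, by three observations.

\begin{enumerate}
\item If $\nabla\phi$ is included among the unknowns, the linear system along each line $\xi=k\theta$, $k\in\R$, is polynomial in $k$. Each mode is then a superposition of one-dimensional waves, and two integrations by parts on the sphere give its pointwise bound (Lemma \ref{plane}). The projections are never computed.
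\item The field may obey the same bound as the other unknowns. The non-conservative part of the force adds no total momentum, so it reaches the acoustic modes only with a factor $k$. The other modes need no such factor, because a diffusion wave convolved with the square of the whole bound is again a diffusion wave (Lemma \ref{nonlin}).
\item At high frequency, a localized Moser inequality controls all the necessary derivatives of the nonlinearity by the undifferentiated solution. Hence the ansatz involves no derivatives.
\end{enumerate}

Several ingredients are borrowed. The divergence form of the total electric force is used in \cite{WW17,WW24}. So are the use of the $H^6$ norm to absorb a loss of derivatives and the exponent $21/10$ below. Counting $\nabla\phi$ as an unknown is customary in the $L^2$ theory \cite{Wang,CWZ}. Plane-wave decomposition is classical \cite{John}, and the change of variable in Lemma \ref{high} is the effective velocity of Haspot \cite{Has}. Convolution estimates like those in the Appendix go back to \cite{LW,LN}, and spherical coordinates are also used for them in \cite{WZ}. We prove all the Green's function and convolution estimates that we use.

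\begin{theorem}\label{main}
Assume \eqref{visc}, and fix $r\ge\frac{21}{10}$ and $r_1>\frac32$. There is a constant $C$ such that the following holds for all sufficiently small $\varepsilon_0>0$. If
\begin{equation}\label{small}
\|(\rho_0-\tfrac{\bar\rho}Z,m_0,n_0-\bar\rho,\omega_0)\|_{H^6}\le\varepsilon_0,\qquad \|\nabla\phi_0\|_{L^2}\le2\varepsilon_0,
\end{equation}
then \eqref{sys} has a unique global classical solution with $(\rho-\frac{\bar\rho}Z,m,n-\bar\rho,\omega,\nabla\phi)\in C([0,\infty);H^6)$. If moreover, for $|\alpha|\le2$,
\begin{equation}\label{data}
|\partial_x^\alpha(\rho_0-\tfrac{\bar\rho}Z,m_0,n_0-\bar\rho,\omega_0)|\le\varepsilon_0(1+|x|^2)^{-r},\qquad
|\nabla\phi_0|\le\varepsilon_0(1+|x|^2)^{-r_1},
\end{equation}
then for $|\alpha|\le2$, $x\in\R^3$ and $t\ge0$,
\begin{equation}\label{goal}
\begin{split}
&|\partial_x^\alpha(\rho-\tfrac{\bar\rho}Z,m,n-\bar\rho,\omega,\nabla\phi)|\\
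&\qquad\le C\varepsilon_0\Big\{(1+t)^{-2}\Big(1+\frac{(|x|-ct)^2}{1+t}\Big)^{-\frac32}+(1+t)^{-\frac32}\Big(1+\frac{|x|^2}{1+t}\Big)^{-\frac32}\Big\}.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{WW24}; we refer throughout to the arXiv version. No relation between the two pressures or the two sets of viscosities is assumed here. In particular we cover unequal sound speeds, a case left open in \cite[Remark 1.2]{WW24}. The intermediate bound on $Z\rho-n$ in \cite{WW24} is not part of that theorem, and we neither use nor reprove it.
\end{remark}

\begin{remark}
Three points in the statement of \cite{WW24} need interpretation.

(a) The condition on $\nabla\phi_0$ in \eqref{small} follows from \eqref{data}, so it adds nothing to the hypotheses of the pointwise estimate. It is not displayed in the existence assertion that \cite{WW24} takes from \cite{WZZ}, but it is part of that result as stated in \cite[Theorem 1.1]{CWZ}. Some such condition is necessary. If $Z\rho_0-n_0=\varepsilon(1+|x|^2)^{-1}\in H^6$, the spherical means of any potential grow like $\log|x|$, so the last line of \eqref{sys} has no solution.

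(b) The viscosity condition is printed there as $3\mu_1+2\mu_2>0$, and likewise for $\bar\mu_i$. The high frequency analysis there uses \eqref{visc}. For $\mu_1+\mu_2<0$ the linearized problem is ill posed.

(c) The proof there normalizes $Z=1$ and assumes $P_1'(\bar\rho)=P_2'(\bar\rho)$. Its wave speed is the square root of this common value, in agreement with \eqref{speed}. For general $Z$, Lemma \ref{low} shows that the speed is \eqref{speed}.
\end{remark}

\noindent\textbf{Notation.} We write $f\lesssim g$ for $f\le Cg$. The positive constants $C$ and $\gamma$ may change from line to line and do not depend on $x,t,\varepsilon_0$. Convolution is in $x$. We set $\jb x=1+|x|$, $T=1+t$, and
\[
\cD=\big(\sqrt T+|x|\big)^{-3},\qquad \cH=T^{-\frac12}\big(\sqrt T+\big||x|-ct\big|\big)^{-3},\qquad \cK=T^{-\frac12}\cH,\qquad \cW=\cD+\cH.
\]
The bracket in \eqref{goal} is comparable to $\cW$. Each of $\cD$ and $\cH$ is a product of at most four reciprocals of Lipschitz functions that are at least $1$. Hence
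\begin{equation}\label{slow}
\cW(y,s)\lesssim(1+|x-y|+|t-s|)^4\,\cW(x,t).
\end{equation}

Section 2 contains the reformulation and the spectral analysis. Section 3 bounds Green's function, and Section 4 proves Theorem \ref{main}. The Appendix proves the convolution estimates and recalls the energy estimate.

\section{Green's function}

\subsection{Linearization and reformulation}

Index the fluids by $j=1,2$. Thus $(\rho_1,m_1,\bar\rho_1,q_1)=(\rho,m,\bar\rho/Z,Z)$ and $(\rho_2,m_2,\bar\rho_2,q_2)=(n,\omega,\bar\rho,-1)$, and $L_1,L_2$ are the viscous operators in \eqref{sys}. Put $c_j^2=P_j'(\bar\rho_j)$ and
\[
\sigma_j=\frac{\rho_j-\bar\rho_j}{\sqrt{\bar\rho_j}},\qquad p_j=\frac{m_j}{\sqrt{\bar\rho_j}},\qquad E=\frac{\nabla\phi}{\sqrt{4\pi}},\qquad
a_j=\sqrt{\frac{\bar\rho_j}{\bar\rho_1+\bar\rho_2}},\qquad b_j=q_j\sqrt{4\pi\bar\rho_j}.
\]
The vectors $a$ and $b/|b|$ form an orthonormal basis of $\R^2$, since $q_1\bar\rho_1+q_2\bar\rho_2=0$. With $\Gamma=\operatorname{diag}(c_1^2,c_2^2)$ we have $c^2=a\cdot\Gamma a$. The unknown $U=(\sigma,p,E)$ satisfies
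\begin{gather}
\partial_t\sigma_j+\dv p_j=0,\qquad \partial_tp_j+c_j^2\nabla\sigma_j-\bar\rho_j^{-1}L_jp_j-b_jE=F_j,\label{lin}\\
\operatorname{curl}E=0,\qquad \dv E=b\cdot\sigma,\label{con}
\end{gather}
where, with $f_j=b_j\bar\rho_j^{-1/2}\sigma_jE$,
\[
F_j=f_j+\bar\rho_j^{-\frac12}\Big\{L_j\Big(\frac{m_j}{\rho_j}-\frac{m_j}{\bar\rho_j}\Big)-\dv\frac{m_j\otimes m_j}{\rho_j}-\nabla\big(P_j(\rho_j)-P_j(\bar\rho_j)-c_j^2(\rho_j-\bar\rho_j)\big)\Big\}.
\]
By \eqref{con},
\[
\sqrt{\bar\rho_1+\bar\rho_2}\,(a_1f_1+a_2f_2)=E\dv E=\dv\big(E\otimes E-\tfrac12|E|^2I\big).
\]
Expanding $(f_1,f_2)$ in the basis $a,b$, we conclude that
\begin{equation}\label{struct}
F=(F_1,F_2)=\sum_{1\le|\beta|\le2}\partial_x^\beta Q_\beta+(b_1Q_0,b_2Q_0).
\end{equation}
Here $Q=(Q_\beta)_{|\beta|\le2}$ is a smooth function of $U$ alone near $U=0$, and $Q(U)=O(|U|^2)$. This is all that we use about the nonlinearity.

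Let $G(t)$ be the solution operator of \eqref{lin}--\eqref{con} with $F=0$. It acts on data that satisfy \eqref{con}.

\subsection{Spectral analysis for the compressible part}

Write $\xi=k\theta$ with $\theta\in\mathbb S^2$ and $k\in\R$; negative $k$ is allowed. The component of $\hat p_j$ orthogonal to $\theta$ is multiplied by $e^{-\kappa_jk^2t}$, where $\kappa_1=\mu_1/\bar\rho_1$ and $\kappa_2=\bar\mu_1/\bar\rho_2$. Put
\[
w_j=\theta\cdot\hat p_j,\qquad \eta=\theta\cdot\hat E,\qquad N=\operatorname{diag}\Big(\frac{\mu_1+\mu_2}{\bar\rho_1},\frac{\bar\mu_1+\bar\mu_2}{\bar\rho_2}\Big).
\]
Then $\hat E=\eta\theta$ and
\begin{equation}\label{ode}
\hat\sigma_t=-ikw,\qquad w_t=-ik\Gamma\hat\sigma-k^2Nw+\eta b,\qquad \eta_t=-b\cdot w,\qquad ik\eta=b\cdot\hat\sigma.
\end{equation}
For real $k$, the energy $\cE=\hat\sigma^*\Gamma\hat\sigma+|w|^2+|\eta|^2$ satisfies $\cE_t=-2k^2w^*Nw$. In particular $G(t)$ is bounded on every $H^s$, and a solution of \eqref{ode} proportional to $e^{\lambda t}$ satisfies
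\begin{equation}\label{diss}
\cE\re\lambda=-k^2w^*Nw.
\end{equation}

\medskip\noindent\textbf{\textit{Low frequency part.}}
We solve the constraint in \eqref{ode} by $\hat\sigma=\zeta a+ik\eta b/|b|^2$. For $V=(\zeta,\eta,w)\in\mathbb C^4$, the system becomes $V_t=A(k)V$, where
\[
A(k)V=\big(-ik\,a\cdot w,\ \ -b\cdot w,\ \ \eta b-ik\zeta\Gamma a+k^2(\eta\Gamma b/|b|^2-Nw)\big).
\]

\begin{lemma}\label{low}
There are $\delta,\gamma>0$, and eigenvalues $\lambda_j(k)$ and projections $\Pi_j(k)$ analytic near $[-2\delta,2\delta]$, such that on this interval $e^{tA(k)}=\sum_{j=1}^4e^{\lambda_jt}\Pi_j$ and
\[
\lambda_{1,2}=\pm ick+O(k^2),\qquad \lambda_{3,4}=\pm i|b|+O(k^2),\qquad \re\lambda_j\le-\gamma k^2.
\]
Moreover, $\Pi_1(0)$ and $\Pi_2(0)$ annihilate every vector $(0,\eta,w)$ with $w$ parallel to $b$.
\end{lemma}

\begin{proof}
We use two facts about analytic families of matrices \cite[Chapter II, \S\S1--2]{Kato}. The spectral projection of an eigenvalue continues analytically, with constant rank, as the total projection of the nearby eigenvalues. A simple eigenvalue continues analytically, with derivative $\operatorname{tr}(A'\Pi)$, where $\Pi$ is its projection.

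The matrix $A(0)$ is real and skew-symmetric, and $A'(0)V=-i(a\cdot w,0,\zeta\Gamma a)$. The eigenvalues $\pm i|b|$ of $A(0)$ are simple. Their eigenvectors $(0,1,\mp ib/|b|)$ are annihilated by $A'(0)$. This gives $\lambda_{3,4}$ and $\Pi_{3,4}$.

The kernel of $A(0)$ is $\{(\zeta,0,za):\zeta,z\in\mathbb C\}$. Let $\Pi(k)$ continue the orthogonal projection onto it. The matrix $B(k)=k^{-1}\Pi(k)A(k)\Pi(k)$ is analytic, and $B(0)=\Pi(0)A'(0)\Pi(0)$ acts on this kernel by $(\zeta,z)\mapsto-i(z,c^2\zeta)$. So $B(0)$ has the simple eigenvalues $\pm ic$, with eigenvectors $z=\mp c\zeta$. Their continuations define $\lambda_{1,2}(k)/k$ and $\Pi_{1,2}(k)$, and $\Pi_1+\Pi_2=\Pi$. The last assertion holds because the vectors in question are orthogonal to $\ker A(0)$.

All four eigenvectors have $w\ne0$ at $k=0$. By continuity and \eqref{diss}, $\re\lambda_j\le-\gamma k^2$ for small real $k$.
\end{proof}

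Call a matrix $S(k,\theta)$ an \emph{amplitude} if it is a polynomial in $\theta$ whose coefficients are analytic in $k$ near $[-2\delta,2\delta]$. The map $\hat U\mapsto V=(a\cdot\hat\sigma,\theta\cdot\hat E,\theta\cdot\hat p_1,\theta\cdot\hat p_2)$ is an amplitude. So are the map $V\mapsto(\zeta a+ik\eta b/|b|^2,w_1\theta,w_2\theta,\eta\theta)$ and the projection $I-\theta\theta^T$. Adding the transverse modes $\lambda_{4+j}=-\kappa_jk^2$, we obtain amplitudes $S_j$ with
\begin{equation}\label{modes}
\hat G(k\theta,t)\hat U=\sum_{j=1}^6e^{\lambda_j(k)t}S_j(k,\theta)\hat U,\qquad |k|\le2\delta.
\end{equation}
The last assertion of Lemma \ref{low} has two consequences for the acoustic modes $j=1,2$.
\begin{itemize}
\item[(A1)] On vectors $(0,(b_1h,b_2h),0)$ with $h\in\mathbb C^3$, the matrix $S_j$ is $k$ times an amplitude.
\item[(A2)] The field enters $S_j\hat U$ only as an amplitude times $k\,\theta\cdot\hat E=-ib\cdot\hat\sigma$. We may therefore take $S_j$ to act on $(\hat\sigma,\hat p)$ alone.
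\end{itemize}

\medskip\noindent\textbf{\textit{High frequency part.}}
Now substitute $\eta=b\cdot\hat\sigma/(ik)$ and write \eqref{ode} as $(\hat\sigma,w)_t=A^h(k)(\hat\sigma,w)$. The matrix $A^h$ is analytic in $\mathbb C\setminus\{0\}$. The next lemma includes the middle frequencies.

\begin{lemma}\label{high}
There is $\gamma>0$ such that $|\partial_k^\ell e^{tA^h(k)}|\le C_\ell k^{-\ell}e^{-\gamma t}$ for all $k\ge\delta$, $t\ge0$ and $\ell\ge0$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, it suffices to prove $|e^{tA^h(k)}|\lesssim e^{-\gamma t}$ in a complex region $|k|\ge\delta/2$, $|\arg k|\le\vartheta$, for some $\vartheta>0$.

First let $|\arg k|\le\pi/6$ and let $|k|$ be large. For $\tilde w=w+ik^{-1}N^{-1}\Gamma\hat\sigma$ we have
\[
\hat\sigma_t=-N^{-1}\Gamma\hat\sigma-ik\tilde w,\qquad \tilde w_t=-k^2N\tilde w+O(|\tilde w|+|\hat\sigma|/|k|).
\]
Since $\re k^2\ge|k|^2/2$, Young's inequality gives
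\[
(|\hat\sigma|^2)_t\le-\gamma|\hat\sigma|^2+C|k|^2|\tilde w|^2,\qquad (|\tilde w|^2)_t\le-\gamma|k|^2|\tilde w|^2+C|k|^{-2}|\hat\sigma|^2.
\]
Fix $M$ large and then $k_0$ large. Then $|\hat\sigma|^2+M|\tilde w|^2$ decays exponentially, uniformly for $|k|\ge k_0$.

Next let $k\in[\delta/2,k_0]$. If an eigenvalue had $\re\lambda\ge0$, then \eqref{diss} would force $w=0$. The second equation in \eqref{ode} would then give $(k^2\Gamma+bb^T)\hat\sigma=0$, so $\hat\sigma=0$, which is impossible. By compactness, the spectra for all $k$ in a complex neighborhood of $[\delta/2,k_0]$ lie inside one fixed contour in the open left half-plane. Integrating $e^{\lambda t}(\lambda-A^h)^{-1}$ over this contour gives the bound there.
\end{proof}

\section{Pointwise space-time behavior of Green's function}

Fix an even function $\chi\in C_c^\infty(-2\delta,2\delta)$ equal to $1$ on $[-\delta,\delta]$. Split $G=G^l+G^h$, where $\hat G^l=\chi(|\xi|)\hat G$.

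\subsection{Space-time behavior of $G^l$}

\begin{lemma}\label{plane}
Let $S$ be an amplitude, let $\ell\in\{0,1\}$ and $1\le j\le6$, and put
\[
g(x,t)=\int_{\mathbb S^2}\int_\R e^{ikx\cdot\theta+\lambda_j(k)t}\chi(k)\,k^\ell S(k,\theta)\,k^2\,dk\,d\theta.
\]
Then $|g|\lesssim\cD+T^{-\ell/2}\cH$ for $j=1,2$, and $|g|\lesssim\cD$ for $j\ge3$.
\end{lemma}

\begin{proof}
We may assume $S=\psi(k)\Theta(\theta)$, with $\Theta$ a polynomial. Write $\lambda_j=\lambda_j(0)+ic_*k+\tilde\lambda(k)$, where $c_*=\pm c$ for $j=1,2$ and $c_*=0$ otherwise. Then $\lambda_j(0)$ is imaginary, $\tilde\lambda=O(k^2)$ and $\re\tilde\lambda\le-\gamma k^2$. Define the one-dimensional profile
\[
h(y)=\int_\R e^{iky+\tilde\lambda(k)t}\chi(k)k^\ell\psi(k)\,dk.
\]
Since $|\tilde\lambda'|\lesssim|k|$, we have $|\partial_k^\nu e^{\tilde\lambda t}|\lesssim T^{\nu/2}e^{-\gamma k^2T/2}$ on the support of $\chi$ for $\nu\le3$. Estimating $h$ directly, and also after three integrations by parts, gives
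\begin{equation}\label{prof}
|h^{(\nu)}(y)|\lesssim T^{1-\frac{\nu+\ell}2}(\sqrt T+|y|)^{-3}\quad(\nu=0,1,2),\qquad\text{and so}\qquad\|h\|_{L^1}\lesssim1.
\end{equation}
In spherical coordinates with axis $x$,
\[
|g|=\Big|\int_{\mathbb S^2}\Theta(\theta)h''(x\cdot\theta+c_*t)\,d\theta\Big|=\Big|\int_{-1}^1\tilde\Theta(z)h''(|x|z+c_*t)\,dz\Big|,
\]
where $\tilde\Theta$ is the integral of $\Theta$ over the azimuth. Odd powers of $\sqrt{1-z^2}$ integrate to zero. Hence $\tilde\Theta$ is a polynomial whose degree and coefficients are bounded uniformly in $x$.

If $|x|\le\sqrt T$, then \eqref{prof} gives $|g|\lesssim T^{-3/2}\lesssim\cD$. If $|x|>\sqrt T$, we integrate by parts twice in $z$:
\[
|g|\lesssim\frac{\|h\|_{L^1}}{|x|^3}+\sum_\pm\Big(\frac{|h'(c_*t\pm|x|)|}{|x|}+\frac{|h(c_*t\pm|x|)|}{|x|^2}\Big)
\lesssim\cD+T^{-\frac\ell2}\frac{\sqrt T}{|x|}\big(\sqrt T+\big||x|-|c_*|t\big|\big)^{-3}.
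\]
The last term is $O(\cD)$ unless $|c_*|t/2\le|x|\le2|c_*|t$. In that case $|c_*|=c$ and $|x|\gtrsim T$, so the term is $O(T^{-\ell/2}\cH)$.
\end{proof}

\subsection{Space-time behavior of $G^h$}

We regard $G^h$ as acting on $(\sigma,p)$, since these determine $E$. For continuous $f$, put
\[
[f]_x=\sup_{z\ne0}\frac{|f(x-z)-f(x)|}{|z|^{1/4}\jb z^4}.
\]

\begin{lemma}\label{holder}
For $f=(\sigma,p)\in H^2$, we have $|G^h(t)f(x)|\lesssim e^{-\gamma t}[f]_x$.
\end{lemma}

\begin{proof}
Take $k=|\xi|$ and $\theta=\xi/|\xi|$. The transverse factors $e^{-\kappa_jk^2t}$ also satisfy the bounds of Lemma \ref{high}. Hence $|\partial_\xi^\beta\hat G^h|\le C_\beta e^{-\gamma t}|\xi|^{-|\beta|}$, and $\hat G^h=0$ for $|\xi|\le\delta$. Use a smooth dyadic partition to write $\hat G^h=\sum_{\nu\ge0}\hat g_\nu$, with $|\xi|\sim2^\nu$ on the support of $\hat g_\nu$. Then $\int g_\nu=0$, and integration by parts gives $|g_\nu(z)|\lesssim e^{-\gamma t}2^{3\nu}\jb{2^\nu z}^{-8}$. Therefore
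\[
|g_\nu*f(x)|\le[f]_x\int|g_\nu(z)|\,|z|^{1/4}\jb z^4\,dz\lesssim2^{-\nu/4}e^{-\gamma t}[f]_x.
\]
The series $\sum g_\nu*f$ converges to $G^h(t)f$ in $H^2\subset L^\infty$, so we may sum over $\nu$.
\end{proof}

\subsection{Pointwise estimates of Green's function}

\begin{proposition}\label{green}
Let $|\alpha|\le2$. If $U_0=(\sigma_0,p_0,E_0)\in L^1\cap H^6$ satisfies \eqref{con}, then
\begin{equation}\label{G1}
|\partial_x^\alpha G(t)U_0|\lesssim\cD(t)*|U_0|+\cH(t)*|(\sigma_0,p_0)|+e^{-\gamma t}[\partial^\alpha(\sigma_0,p_0)]_x.
\end{equation}
If $F$ has the form \eqref{struct} with $Q\in L^1\cap H^6$, then
\begin{equation}\label{G2}
|\partial_x^\alpha G(t)(0,F,0)|\lesssim(\cD+\cK)(t)*|Q|+e^{-\gamma t}[\partial^\alpha F]_x.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{holder} bounds the contribution of $G^h$. For $G^l$, insert \eqref{modes} into the Fourier inversion formula and use $\int_{\R^3}d\xi=\frac12\int_{\mathbb S^2}\int_\R k^2\,dk\,d\theta$. By Fubini's theorem, we get a finite sum of convolutions of $U_0$, or of $Q$, with kernels of the form in Lemma \ref{plane}. The derivative $\partial_x^\alpha$ only multiplies the amplitudes by $(ik\theta)^\alpha$.

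Estimate \eqref{G1} follows from the case $\ell=0$ and (A2). For \eqref{G2}, we may take $\ell=1$ in the acoustic modes. Indeed, the terms $\partial^\beta Q_\beta$ carry a factor $k$, and so does the term with $Q_0$, by (A1).
\end{proof}

\section{Pointwise estimate for the nonlinear problem}

By Lemma \ref{exist}, the solution exists globally and
\begin{equation}\label{H6}
\|U(t)\|_{H^6}\lesssim\varepsilon_0\qquad(t\ge0).
\end{equation}
In particular $Q(U(t))\in L^1\cap H^6$, and Duhamel's formula
\[
U(t)=G(t)U_0+\int_0^tG(t-s)(0,F(s),0)\,ds
\]
holds in $H^4\subset C^2$. From now on we assume \eqref{data} and let $|\alpha|\le2$.

\medskip\noindent\textbf{Initial propagation.}
By Lemma \ref{init}, the two convolutions in \eqref{G1} are $O(\varepsilon_0\cW)$. The function $f=\partial^\alpha(\sigma_0,p_0)$ is $O(\varepsilon_0\jb x^{-21/5})$, and by \eqref{small} its Lipschitz constant is $O(\varepsilon_0)$. So for $|z|\le1$,
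\[
|f(x-z)-f(x)|\lesssim\varepsilon_0\min\{|z|,\jb x^{-21/5}\}\le\varepsilon_0|z|^{1/4}\jb x^{-63/20}.
\]
For $|z|>1$, the same difference is $O(\varepsilon_0\jb z^3\jb x^{-3})$. Thus $e^{-\gamma t}[f]_x\lesssim\varepsilon_0e^{-\gamma t}\jb x^{-3}\lesssim\varepsilon_0\cD$, and
\begin{equation}\label{linear}
|\partial_x^\alpha G(t)U_0|\lesssim\varepsilon_0\cW.
\end{equation}

\medskip\noindent\textbf{Nonlinear coupling.}
Moser's inequalities \cite[Proposition 2.1]{Majda} give $\|fg\|_{H^6}\lesssim\|f\|_{L^\infty}\|g\|_{H^6}+\|g\|_{L^\infty}\|f\|_{H^6}$. They also give $\|\Psi(f)\|_{H^6}\lesssim\|f\|_{H^6}$ when $\Psi$ is smooth, $\Psi(0)=0$ and $\|f\|_{L^\infty}$ is small. Since $Q$ vanishes to second order, it follows that $\|Q(f)\|_{H^6}\lesssim\|f\|_{L^\infty}\|f\|_{H^6}$ for such $f$.

Apply this with $f$ equal to $U$ times a cutoff that is $1$ on the ball $B(y,2)$ and is supported in $B(y,3)$. The expression $\partial^\alpha F$ contains at most four derivatives of $Q$, and $H^2\subset C^{1/4}$. So by \eqref{H6},
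\[
\|\partial^\alpha F(s)\|_{C^{1/4}(B(y,2))}\lesssim\varepsilon_0\sup_{B(y,3)}|U(s)|.
\]
Taking $y=x$ when $|z|\le1$, and both $y=x$ and $y=x-z$ when $|z|>1$, we find
\[
[\partial^\alpha F(s)]_x\lesssim\varepsilon_0U^*(x,s),\qquad\text{where}\quad U^*(x,s)=\sup_y\jb{x-y}^{-4}|U(y,s)|.
\]
Together with \eqref{G2} and \eqref{linear}, this gives a constant $C_0$ such that
\begin{equation}\label{key}
|\partial_x^\alpha U(x,t)|\le C_0\varepsilon_0\cW(x,t)+C_0\int_0^tI(x,t,s)\,ds,
\end{equation}
where
\[
I(x,t,s)=\big((\cD+\cK)(t-s)*|U(s)|^2\big)(x)+\varepsilon_0e^{-\gamma(t-s)}U^*(x,s).
\]
No derivative of $U$ appears on the right. Put $M=3C_0\varepsilon_0$. Our ansatz is
\begin{equation}\label{ansatz}
|U|\le M\cW\quad\text{on }\R^3\times[0,t_1].
\end{equation}
It holds for $t_1=0$ by \eqref{key}.

\medskip\noindent\textbf{Step 1.} Assume \eqref{ansatz}. By \eqref{slow}, $U^*(x,s)\lesssim M(1+t-s)^4\cW(x,t)$ for $s\le t_1\le t$. With Lemma \ref{nonlin} we get, for every $t\ge t_1$,
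\begin{equation}\label{past}
\int_0^{t_1}I(x,t,s)\,ds\le C(M^2+\varepsilon_0M)\cW(x,t)\le\varepsilon_0\cW(x,t),
\end{equation}
provided that $\varepsilon_0$ is small. The smallness required does not depend on $t_1$.

\medskip\noindent\textbf{Step 2.} We extend \eqref{ansatz} to all times. We do not yet know that $|U|/\cW$ is bounded after time $t_1$, so we regularize the weight. Fix $t_*>t_1$. For $\epsilon>0$ and $h>0$, let
\[
M_\epsilon=\sup\Big\{\frac{|U(x,t)|}{\cW(x,t)+\epsilon}:\ x\in\R^3,\ t_1\le t\le\min(t_1+h,t_*)\Big\}.
\]
This is finite by \eqref{H6}. On $[0,t_*]$, both $\cW$ and $\cD+\cK$ are comparable to $\jb x^{-3}$, with constants depending on $t_*$. Also, uniformly in $\epsilon$,
\[
\jb{x-y}^{-3}\big(\jb y^{-3}+\epsilon\big)\lesssim\big(\jb x^{-3}+\epsilon\big)\big(\jb{x-y}^{-3}+\jb y^{-3}\big).
\]
Use $|U|^2\le M_\epsilon(\cW+\epsilon)|U|$, the Cauchy-Schwarz inequality and $\|U\|_{L^2}\le1$ for the first term of $I$, and use \eqref{slow} for the second. This gives
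\[
I(x,t,s)\le C_*M_\epsilon\big(\cW(x,t)+\epsilon\big)\qquad\text{for }t_1\le s\le t\le\min(t_1+h,t_*),
\]
where $C_*$ depends on $t_*$ but not on $t_1,h,\epsilon$. Choose $h=(3C_0C_*)^{-1}$. Then \eqref{key} and \eqref{past} yield $M_\epsilon\le2C_0\varepsilon_0+\frac13M_\epsilon$, that is, $M_\epsilon\le M$. Letting $\epsilon\to0$ extends \eqref{ansatz} to time $\min(t_1+h,t_*)$. Finitely many such steps reach $t_*$, which was arbitrary.

Thus \eqref{ansatz} holds for every $t_1$. Now \eqref{key} and \eqref{past} with $t_1=t$ give $|\partial_x^\alpha U|\le2C_0\varepsilon_0\cW$ for $|\alpha|\le2$. This proves Theorem \ref{main}.\qed

\section{Appendix}

\subsection{Convolution estimates}

Rescaling $x$ changes the weights only by bounded factors, so we take $c=1$. Let $\cH_0$ and $\cK_0$ be $\cH$ and $\cK$ multiplied by the indicator function of $\{|x|\le2T\}$. Outside this set, $\cK\le\cH\lesssim\cD$. Hence
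\[
\cH\lesssim\cD+\cH_0,\qquad\cK\lesssim\cD+\cK_0,\qquad\cW^2\lesssim\cD^2+\cH_0^2.
\]
We repeatedly use $\int_\R(R+|z|)^{-\nu}dz=C_\nu R^{1-\nu}$ for $\nu>1$. It gives
\begin{equation}\label{norms}
\|\cH_0\|_{L^\infty}\le T^{-2},\qquad\|\cH_0\|_{L^1}\lesssim T^{1/2},\qquad\|\cK_0\|_{L^1}\lesssim1,\qquad\|\cW\|_{L^2}^2\lesssim T^{-3/2}.
\end{equation}
Put $d=\sqrt T+\big||x|-t\big|\ge1$. For $|x|\le6T$,
\begin{equation}\label{target}
T^{-3}+T^{-1/2}d^{-3}+T^{-2}d^{-6/5}\lesssim\cW(x,t),
\end{equation}
because the third term equals $(T^{-3})^{3/5}(T^{-1/2}d^{-3})^{2/5}$. Finally, for $R_1,R_2\ge1$ and fixed $\epsilon>0$,
\begin{equation}\label{basic}
\int(R_1+|x-y|)^{-3}(R_2+|y|)^{-3-\epsilon}\,dy\lesssim R^{-3},\qquad R=R_1+R_2+|x|.
\end{equation}
Indeed, the set where $R_1+|x-y|\ge R/2$ contributes $O(R^{-3})$. On its complement, $|x-y|\le R/2$ and $R_2+|y|\ge R/2$, so the contribution is $O(R^{-3-\epsilon}\log R)$.

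\begin{lemma}\label{init}
For fixed $\epsilon>0$, we have $\cD(t)*\jb\cdot^{-3-\epsilon}\lesssim\cD$ and $\cH(t)*\jb\cdot^{-21/5}\lesssim\cW$.
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{basic}. It remains to bound $\int\cH_0(x-y,t)\jb y^{-21/5}dy$. If $|x|>6T$, then $|y|\ge|x|/2$ on the support, and the integral is $O(T^{1/2}|x|^{-21/5})=O(\cD)$. If $|x|\le6T$, the set $|y|\le d/2$ contributes $O(T^{-1/2}d^{-3})$, and the set $|y|>d/2$ contributes $O(T^{-2}d^{-6/5})$. Now apply \eqref{target}.
\end{proof}

\begin{lemma}\label{nonlin}
We have
\[
\int_0^t\cD(t-s)*\cW^2(s)\,ds\lesssim\cD(t),\qquad\int_0^t\cK(t-s)*\cW^2(s)\,ds\lesssim\cW(t).
\]
\end{lemma}

\begin{proof}
The kernel is evaluated at $(x-y,t-s)$ and the source at $(y,s)$. By \eqref{norms}, $\iint\cW^2\,dy\,ds\lesssim1$.

\emph{The kernel $\cD$.} Let $R=\sqrt T+|x|$. The set where $\sqrt{1+t-s}+|x-y|\ge R/2$ contributes $O(R^{-3})$. On its complement, $|x-y|\le R/2$ and $\sqrt{1+s}+|y|\ge R/2$. The latter inequality forces $1+s\gtrsim R$ on the support of $\cH_0$. Therefore
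\[
\cW^2(y,s)\lesssim(R+\sqrt s)^{-6}+R^{-1}\big(\sqrt R+\big||y|-s\big|\big)^{-6},
\]
and the integral of the right side in $s$ is $O(R^{-7/2})$. Bounding the kernel by $\jb{x-y}^{-3}$, we get a contribution $O(R^{-7/2}\log(2+R))$. This proves the first estimate.

For the second estimate it remains to treat the kernel $\cK_0$. There are four cases.

\emph{Case 1: $|x|>6T$.} On the support of the kernel, $|y|>\max(|x|/2,2T)$. So $\cW^2\lesssim|x|^{-6}$, and by \eqref{norms} the integral is $O(T|x|^{-6})=O(\cD)$.

In the remaining cases $|x|\le6T$, and \eqref{target} is available.

\emph{Case 2: $s\ge t/2$.} Here $\cH_0^2\lesssim T^{-4}$, so this source contributes $O(T^{-3})$ by \eqref{norms}. Next, $\cD^2\lesssim T^{-1}(\sqrt T+|y|)^{-4}$. For $\tau\le t$, we have $\jb z\lesssim1+\tau\le T$ on the support of $\cK_0(z,\tau)$. Hence
\[
\int_0^t\cK_0(z,\tau)\,d\tau\lesssim\frac T{\jb z^2}\int_\R\big(\jb z^{1/2}+\big||z|-\tau\big|\big)^{-3}d\tau\lesssim T\jb z^{-3}.
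\]
By \eqref{basic}, the source $\cD^2$ contributes $O(\cD)$.

In the last two cases $s\le t/2$, so that
\begin{equation}\label{early}
\cK_0(x-y,t-s)\lesssim T^{-1}\big(\sqrt T+\big||x-y|-t+s\big|\big)^{-3}.
\end{equation}

\emph{Case 3: $s\le t/2$ and $|y|+s\le d/2$.} By the triangle inequality and \eqref{early}, the kernel is $O(T^{-1}d^{-3})$. The contribution is therefore also $O(T^{-1}d^{-3})$.

\emph{Case 4: $s\le t/2$ and $|y|+s>d/2$.} Here $\cD^2\lesssim(\sqrt d+|y|)^{-6}$, and the integral of \eqref{early} in $s$ is $O(T^{-2})$. So the source $\cD^2$ contributes $O(T^{-2}d^{-3/2})$.

On the support of $\cH_0$ we have $1+s\gtrsim d$. If $|x|\le T/2$, then $d\ge T/2$, so $\cH_0^2\lesssim T^{-4}$ and this source contributes $O(T^{-3})$ as in Case 2. If $|x|>T/2$, we use the formula for the convolution of two nonnegative radial functions in $\R^3$:
\[
f*g(x)=\frac{2\pi}{|x|}\iint_{|u-v|\le|x|\le u+v}uf(u)\,vg(v)\,du\,dv\le\frac{2\pi}{|x|}\int_0^\infty uf(u)\,du\int_0^\infty vg(v)\,dv.
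\]
For $f=\cK_0(t-s)$ and $g=\cH_0^2(s)$, the last two integrals are $O(T^{-1})$ and $O((1+s)^{-5/2})$. Integrating over $1+s\gtrsim d$ gives $O(T^{-2}d^{-3/2})$ again.

By \eqref{target}, every contribution in Cases 2--4 is $O(\cW)$.
\end{proof}

\subsection{Global existence}

The following lemma is known: see \cite{WZZ} and \cite[Theorem 1.1]{CWZ} with $l=6$. We recall the energy argument, which follows \cite{MN}, to show that it needs no relation between the two fluids.

\begin{lemma}\label{exist}
Assume \eqref{visc} and \eqref{small}, with $\varepsilon_0$ small. Then \eqref{sys} has a unique global solution with $U\in C([0,\infty);H^6)$, and $\|U(t)\|_{H^6}\lesssim\varepsilon_0$.
\end{lemma}

\begin{proof}
Let $u_j=m_j/\rho_j$, and let $\mathbb Q$ be the orthogonal projection onto gradient fields. The system reads
\begin{gather*}
\partial_t\rho_j+\dv(\rho_ju_j)=0,\qquad\partial_tu_j+u_j\cdot\nabla u_j+\frac{P_j'(\rho_j)}{\rho_j}\nabla\rho_j=\frac{L_ju_j}{\rho_j}+q_j\nabla\phi,\\
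\partial_t\nabla\phi=-4\pi\,\mathbb Q\sum_jq_j\rho_ju_j.
\end{gather*}
The last equation propagates the Poisson equation. We take the potential $\phi$ in $L^6$; it tends to zero at infinity because $\nabla\phi$ is bounded. These are two Navier-Stokes systems coupled by terms of order zero. The standard iteration \cite{MN} therefore gives a unique local solution in $H^6$, for a time that is uniform for small data. It suffices to prove an a priori bound. Put
\[
X=\|(\rho_j-\bar\rho_j,u_j,\nabla\phi)\|_{H^6},\qquad Y^2=\|\nabla u\|_{H^6}^2+\sum_j\|\nabla\rho_j\|_{H^5}^2+\|\nabla^2\phi\|_{H^5}^2.
\]
Then $X(0)\lesssim\varepsilon_0$ by \eqref{small} and the Poisson equation. Suppose that $X$ is small, so that it is comparable to $\|U\|_{H^6}$.

Define $\Psi_j$ by $\Psi_j''(z)=P_j'(z)/z$ and $\Psi_j(\bar\rho_j)=\Psi_j'(\bar\rho_j)=0$. The physical energy
\[
\cE_0=\int\Big\{\sum_j\big(\tfrac12\rho_j|u_j|^2+\Psi_j(\rho_j)\big)+\frac{|\nabla\phi|^2}{8\pi}\Big\}dx
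\]
satisfies $\cE_0'=\sum_j\int u_j\cdot L_ju_j\le-\gamma\|\nabla u\|_{L^2}^2$.

For $1\le|\alpha|\le6$, apply $\partial^\alpha$ to the three equations and test them with $\Psi_j''(\rho_j)\partial^\alpha\rho_j$, $\rho_j\partial^\alpha u_j$ and $\partial^\alpha\nabla\phi/4\pi$. The leading pressure terms cancel. The electric terms add up to $\sum_jq_j\int\partial^\alpha\nabla\phi\cdot(\rho_j\partial^\alpha u_j-\partial^\alpha(\rho_ju_j))$. By Moser's inequalities, this commutator and all the others are $O(XY)$ in $L^2$, while the test functions are $O(Y)$ in $L^2$. Terms in which a derivative falls on a weight are $O(XY^2)$. Thus
\[
\cE_\alpha=\frac12\int\Big\{\sum_j\big(\Psi_j''(\rho_j)|\partial^\alpha\rho_j|^2+\rho_j|\partial^\alpha u_j|^2\big)+\frac{|\partial^\alpha\nabla\phi|^2}{4\pi}\Big\}dx
\]
satisfies $\cE_\alpha'+\gamma\|\nabla\partial^\alpha u\|_{L^2}^2\lesssim XY^2$.

Finally, let $J=\sum_{|\alpha|\le5}\sum_j\int\partial^\alpha u_j\cdot\nabla\partial^\alpha\rho_j$. The electric terms in $J'$ have a good sign, since
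\[
\sum_jq_j\int\partial^\alpha\nabla\phi\cdot\nabla\partial^\alpha\rho_j=-\frac1{4\pi}\|\partial^\alpha\Delta\phi\|_{L^2}^2.
\]
The pressure terms control $\sum_j\|\nabla\rho_j\|_{H^5}^2$. By Young's inequality, $J'+\gamma Y^2\lesssim\|\nabla u\|_{H^6}^2+XY^2$.

For a small fixed $\epsilon>0$, the functional $\cE_*=\sum_{|\alpha|\le6}\cE_\alpha+\epsilon J$ is comparable to $X^2$ and satisfies $\cE_*'+\gamma Y^2\lesssim XY^2$. So $\cE_*$ does not increase while $X$ is small, and the lemma follows by continuation.
\end{proof}

\end{document}
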